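\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\bb}{{\boldsymbol\beta}}
\newcommand{\bc}{{\boldsymbol\gamma}}
\newcommand{\bo}{{\boldsymbol\omega}}
\newcommand{\be}{{\bf e}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bq}{{\bf q}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Separation of Variables in the General Problem of Motion\\
of the Kowalevski Top in a Double Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kowalevski top in two constant fields is an integrable system with three degrees of freedom and no cyclic coordinate. Separated variables have been known for it on two four-dimensional invariant sets of critical motions. We separate the variables in the whole six-dimensional phase space. The new variables are the roots of an explicit cubic polynomial. They commute and satisfy Abel--Jacobi equations on a hyperelliptic curve of genus three, and all phase variables are expressed through them algebraically. When one field vanishes, two of the roots become the variables of Kowalevski. As a limit case, we also reduce the subsystem of Bogoyavlensky to quadratures of genus two.
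\end{abstract}

\section*{Introduction}

Consider a rigid body with a fixed point and principal moments of inertia $2,2,1$. Let two constant fields act at points of its equatorial plane. In suitable principal axes $\be_1,\be_2,\be_3$, the motion obeys the equations
\begin{equation}\label{eq}
\dot\bg=\bg\times\bo+\be_1\times\ba+\be_2\times\bb,\qquad
\dot\ba=\ba\times\bo,\qquad \dot\bb=\bb\times\bo,
\end{equation}
where $\bo$ is the angular velocity and $\bg=(2\omega_1,2\omega_2,\omega_3)$. The fields may be taken orthogonal \cite{KS}, so the phase space $P^6$ is given by
$$
\ba^2=a^2,\qquad \bb^2=b^2,\qquad \ba\cdot\bb=0 .
$$
The cases $b=0$ of Kowalevski \cite{Kow} and $a=b$ of Yehia \cite{Yeh} reduce to two degrees of freedom. We assume $a>b>0$ and put $p^2=a^2+b^2$, $r^2=a^2-b^2$.

System \eqref{eq} is Hamiltonian. The vector field $\partial=\{I,\cdot\}$ of a function $I$ is
\begin{equation}\label{ham}
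\partial\bg=\bg\times I_{\bg}+\ba\times I_{\ba}+\bb\times I_{\bb},\qquad
\partial\ba=\ba\times I_{\bg},\qquad \partial\bb=\bb\times I_{\bg},
\end{equation}
where the subscripts denote gradients. Let $\bc=\ba\times\bb$, and let $g_\alpha,g_\beta,g_\gamma$ be the scalar products of $\bg$ with $\ba,\bb,\bc$. The energy $H$, the integral $K$ of Bogoyavlensky \cite{Bog}, and the integral $G$ of Reyman and Semenov-Tian-Shansky \cite{RS,BRS} are in involution:
\begin{gather*}
H=\omega_1^2+\omega_2^2+\tfrac12\omega_3^2-\alpha_1-\beta_2,\qquad K=Z_1^2+Z_2^2,\\
Z_1=\omega_1^2-\omega_2^2+\alpha_1-\beta_2,\qquad Z_2=2\omega_1\omega_2+\alpha_2+\beta_1,\\
G=\tfrac14(g_\alpha^2+g_\beta^2)+\tfrac12\omega_3g_\gamma-b^2\alpha_1-a^2\beta_2 .
\end{gather*}
In place of $G$ we mostly use
$$
C=(2G-p^2H)/r^2 .
$$
An integral and its constant are denoted by the same letter.

Kharlamov \cite{Kh05} proved that the bifurcation diagram lies on three surfaces. These are $K=0$, $C^2=K$, and the discriminant surface of the polynomial
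\begin{equation}\label{Q}
Q(v)=16a^2b^2v^4+16Gv^3+4(H^2+p^2-K)v^2+4Hv+1 .
\end{equation}
We call the constants \emph{non-critical} if they belong to none of these surfaces. Each surface corresponds to a four-dimensional critical subsystem. The first subsystem was found in \cite{Bog}, and its topology was studied in \cite{Zot}. Kharlamov and Savushkin \cite{KS} separated the variables in the second one and solved it in elliptic functions. The third one was separated in \cite{Kh07}; see also the survey \cite{KS12}. The rough phase topology of the full system is described in \cite{KR}.

These explicit solutions fill a set of measure zero in $P^6$. For the remaining motions, the Lax representation of \cite{RS,BRS} shows that the flow is linear on a subvariety of the Jacobian of a curve of genus four. The integration itself was carried out in \cite{BRS} for one field. Later work on separation by means of this representation \cite{Kuz,FGN,Ts} concerns the reducible cases $b=0$ and $a=b$. To our knowledge, no separated variables have been found for the general motions with $a>b>0$.

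Here we construct such variables for all non-critical constants (Theorem~\ref{t1}), express the phase variables through them (Theorem~\ref{t2}), and prove that they are canonical (Theorem~\ref{t3}). The first two theorems do for the whole phase space what the two analytic theorems of \cite{KS} do for one critical subsystem.

Several ingredients are borrowed. The Lax matrix is that of \cite{RS,BRS}, written in the five-dimensional representation. Fedorov, Garc\'{\i}a-Naranjo, and Naranjo \cite{FGN} obtained the curve of Kowalevski as the dual of the $4\times4$ spectral curve, and our curve is the two-field analog of this dual. The idea of seeking separated variables among the zeros of a linear form in the eigenvector, with coefficients depending on the phase point, is Sklyanin's \cite{Skl}. The residue argument that linearizes the motion of these zeros is standard \cite{Gr}. The new step is an explicit form that has exactly three moving zeros and from which the phase point can be recovered.

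\section{Spectral Curve and Its Properties}

For three-dimensional vectors ${\bf x},{\bf A},{\bf B}$ and a number $c$, let $\langle{\bf x};{\bf A},{\bf B};c\rangle$ be the skew-symmetric $5\times5$ matrix of the map
$$
({\boldsymbol\xi};\eta_1,\eta_2)\mapsto
({\bf x}\times{\boldsymbol\xi}+\eta_1{\bf A}+\eta_2{\bf B};\
-{\bf A}\cdot{\boldsymbol\xi}+c\eta_2,\ -{\bf B}\cdot{\boldsymbol\xi}-c\eta_1).
$$
All scalar products are complex bilinear. Introduce a parameter $\mu$, put $v=\mu^2$, and define
\begin{gather*}
L=L_0+\mu L_+-\mu^{-1}L_-,\\
L_0=\langle\bg;0,0;\omega_3\rangle,\qquad
L_+=\langle0;2\ba,2\bb;0\rangle,\qquad
L_-=\langle0;\be_1,\be_2;0\rangle,\\
T(v)=p^2v+H+\frac1{2v},\qquad D(v)=r^4v^2-2r^2Cv+K .
\end{gather*}
Note that $Q=4v^2(T^2-D)$. The first two propositions restate results of \cite{RS,BRS}. We prove them in order to fix all constants and signs.

\begin{proposition}\label{p1}
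We have $\det(\nu-L)=\nu(\nu^4+4T\nu^2+Q/v^2)$. The adjugate of $\nu-L$ is
\begin{equation}\label{R}
R=\nu(\nu+L)(L^2+\nu^2+4T)+kk^{\top},
\end{equation}
where $Lk=0$ and
\begin{equation}\label{k}
\begin{gathered}
k=\bigl(4v\bc+{\bf j}+v^{-1}\be_3;\ -2\mu g_\beta+2\mu^{-1}\omega_2,\ 2\mu g_\alpha-2\mu^{-1}\omega_1\bigr),\\
{\bf j}=\bigl(2\alpha_3+2\omega_1\omega_3,\ 2\beta_3+2\omega_2\omega_3,\ \omega_3^2-2\alpha_1-2\beta_2\bigr).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Write $L=\langle\bg;{\bf A},{\bf B};\omega_3\rangle$. Its signed principal Pfaffians of order four form the kernel vector
$k=({\bf A}\times{\bf B}+\omega_3\bg;\,-{\bf B}\cdot\bg,\,{\bf A}\cdot\bg)$, which is \eqref{k}. As for any skew-symmetric matrix of order five, the adjugate of $L$ is $kk^\top$ and
$$
\det(\nu-L)=\nu^5+(\bg^2+{\bf A}^2+{\bf B}^2+\omega_3^2)\nu^3+(k\cdot k)\nu .
$$
The coefficient of $\nu^3$ is $4T$. The coefficients of $v^2,v,1,v^{-1},v^{-2}$ in $k\cdot k$ are
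\begin{gather*}
16a^2b^2,\qquad 8\bc\cdot{\bf j}+4(g_\alpha^2+g_\beta^2)=16G,\\
8\gamma_3+{\bf j}^2-8(\omega_1g_\alpha+\omega_2g_\beta)=4(H^2+p^2-K),\\
2j_3+4(\omega_1^2+\omega_2^2)=4H,\qquad 1 .
\end{gather*}
Formula \eqref{R} follows from the Cayley--Hamilton theorem, which also gives
\begin{equation}\label{CH}
L^4+4TL^2+Q/v^2=kk^\top .
\end{equation}
\end{proof}

\begin{proposition}\label{p2}
Fix $\mu_0>0$ and $v_0=\mu_0^2$. Let $I$ be one of the functions $T(v_0)$, $D(v_0)$ on $P^6$, and let $E$ be, respectively,
$$
\tfrac12L(\mu_0)\qquad\text{or}\qquad-\tfrac12L(\mu_0)^3-T(v_0)L(\mu_0).
$$
Write $E=E_0+E_1$ with $E_0=\langle{\bf x};0,0;c\rangle$ and $E_1=\langle0;{\bf A}_0,{\bf B}_0;0\rangle$, and put $\Lambda=\langle\be_3;0,0;-1\rangle$. Then, along the field \eqref{ham},
\begin{equation}\label{Lax}
\partial L=[M,L],\qquad M=-c\Lambda-\frac{\mu^2E_0+\mu\mu_0E_1}{\mu^2-\mu_0^2}.
\end{equation}
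\end{proposition}

\begin{proof}
Use the invariant product $(X,X')=-\frac12\tr XX'$. Since $T=-\frac18\tr L^2$ and $D=\frac1{16}\tr L^4-T^2$, we have $dI=(E,dL(\mu_0))$. Thus $I_{\bg}={\bf x}+c\be_3$, $I_{\ba}=2\mu_0{\bf A}_0$, and $I_{\bb}=2\mu_0{\bf B}_0$. The diagonal and off-diagonal blocks of the equality $[E,L(\mu_0)]=0$ give
\begin{equation}\label{blocks}
\begin{aligned}
{}[E_0,L_0]+\mu_0[E_1,L_+]&=\mu_0^{-1}[E_1,L_-],\\
[E_1,L_0]+\mu_0[E_0,L_+]&=\mu_0^{-1}[E_0,L_-].
\end{aligned}
\end{equation}
We claim that
\begin{equation}\label{dL}
\partial L_+=-[E_0+c\Lambda,L_+],\qquad
\partial L_0=-[E_0+c\Lambda,L_0]-\mu_0[E_1,L_+].
\end{equation}
The first equality and the upper $3\times3$ block of the second one are equations \eqref{ham}. Both sides of the second equality are block diagonal and orthogonal to $\Lambda$; for the right-hand side, use \eqref{blocks} and $[\Lambda,L_-]=0$. Hence the lower blocks also agree. Finally, \eqref{blocks} yields
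$$
[\mu^2E_0+\mu\mu_0E_1,L]=(\mu^2-\mu_0^2)\bigl(\mu[E_0,L_+]+[E_0,L_0]+\mu_0[E_1,L_+]\bigr).
$$
Together with \eqref{dL}, this is \eqref{Lax}.
\end{proof}

By Proposition~\ref{p1}, the non-trivial eigenvalues of $L$ lie on the curve
\begin{equation}\label{curve}
\Gamma:\qquad y^2=D(v),\qquad \nu^2=2\bigl(y-T(v)\bigr).
\end{equation}
The first equation defines a conic. For $C^2\ne K$, it is parametrized by $s=y-r^2v$:
\begin{equation}\label{par}
v=\frac{K-s^2}{2r^2(s+C)},\qquad y=\frac{s^2+2Cs+K}{2(s+C)},\qquad
\frac{dv}{vy}=\frac{2\,ds}{s^2-K}.
\end{equation}
Then $\nu^2=2(s-H)-4b^2v-1/v$. In terms of $Y=(s+C)(s^2-K)\nu$, the curve becomes
\begin{equation}\label{W}
\begin{gathered}
Y^2=W(s),\qquad W(s)=(s+C)(s^2-K)\Phi(s),\\
\Phi(s)=2(s-H)(s+C)(s^2-K)+\frac{2b^2}{r^2}(s^2-K)^2+2r^2(s+C)^2 .
\end{gathered}
\end{equation}
From now on, $\Gamma$ means the smooth compact model, and $P\mapsto P^*$ is the involution $\nu\mapsto-\nu$.

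\begin{proposition}\label{p3}
For non-critical constants, $\Gamma$ has genus three. If $u_1,\dots,u_4$ are the roots of $Q$, then the roots of $\Phi$ are
\begin{equation}\label{z}
z_j=2b^2u_j+H+\frac1{2u_j}.
\end{equation}
The differentials $\theta_I=\dfrac{\partial\nu}{\partial I}\dfrac{dv}{2v}$, $I=H,C,K$, with the derivatives taken at fixed $v$, form a basis of holomorphic differentials. Explicitly,
\begin{equation}\label{theta}
\theta_H=-\frac{s^2+2Cs+K}{2Y}\,ds,\qquad
\theta_C=\frac{s^2-K}{2Y}\,ds,\qquad
\theta_K=\frac{s+C}{2Y}\,ds .
\end{equation}
\end{proposition}

\begin{proof}
The function $\nu^2$ vanishes at the four distinct points $(v,y)=(u_j,T(u_j))$ of the conic. Their parameters are the numbers \eqref{z}. These differ from $\pm\sqrt K$ and $-C$, at which $v=0$ and $v=\infty$. The leading coefficient of $\Phi$ is $2a^2/r^2$, so $W$ has seven simple roots. From \eqref{curve},
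\begin{equation}\label{dnu}
\frac{\partial\nu}{\partial H}=-\frac1\nu,\qquad
\frac{\partial\nu}{\partial C}=-\frac{r^2v}{y\nu},\qquad
\frac{\partial\nu}{\partial K}=\frac1{2y\nu},
\end{equation}
and \eqref{par} gives \eqref{theta}. The three numerators are independent because $C^2\ne K$.
\end{proof}

We now construct the linear form. Put
$$
\Theta=\omega_1g_\beta-\omega_2g_\alpha .
$$
In the domain $\Theta\ne0$, define the following rational functions:
\begin{equation}\label{q}
\begin{gathered}
q_1=\frac{g_\alpha(\alpha_3+\omega_1\omega_3)+2\omega_1\gamma_1}{\Theta},\qquad
q_2=\frac{g_\alpha(\beta_3+\omega_2\omega_3)+2\omega_1\gamma_2}{\Theta},\\
\tilde q_1=\frac{g_\beta(\alpha_3+\omega_1\omega_3)+2\omega_2\gamma_1}{\Theta},\qquad
\tilde q_2=\frac{g_\beta(\beta_3+\omega_2\omega_3)+2\omega_2\gamma_2}{\Theta},\\
\delta=a^2\tilde q_1-b^2q_2-g_\gamma,\qquad
\sigma=C+\frac{\delta^2}{2a^2r^2},\\
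\zeta=Z_1(q_1^2-q_2^2)+2Z_2q_1q_2 .
\end{gathered}
\end{equation}
We write $\bq=(q_1,q_2,0)$ and $\tilde\bq=(\tilde q_1,\tilde q_2,0)$. Consider the vectors
$$
n_1=(2\mu\ba;q_1,q_2),\qquad n_2=(2\mu\bb;\tilde q_1,\tilde q_2).
$$

These vectors lie in the image of $L$. Indeed, for $h_1=(\be_3;2\mu\omega_2,-2\mu\omega_1)$ and $h_2=(4v\bc;0,0)$ we find
\begin{equation}\label{Lh}
\begin{aligned}
Lh_1&=\bigl(4v(\omega_2\ba-\omega_1\bb);\ -\mu j_1,\ -\mu j_2\bigr),\\
Lh_2&=\bigl(4v(g_\beta\ba-g_\alpha\bb);\ 4\mu\gamma_1,\ 4\mu\gamma_2\bigr).
\end{aligned}
\end{equation}
Therefore
\begin{equation}\label{w}
Lw_i=-2\mu n_i,\qquad
w_1=\frac{g_\alpha h_1-\omega_1h_2}{\Theta},\qquad
w_2=\frac{g_\beta h_1-\omega_2h_2}{\Theta}.
\end{equation}
In particular, $k\cdot n_i=0$ for all $\mu$.

Introduce the symmetric bilinear form
\begin{equation}\label{X}
X(n,n')=(T+y)\,n\cdot n'-\tfrac12\,Ln\cdot Ln',\qquad X_{ij}=X(n_i,n_j).
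\end{equation}
On $\Gamma$, its matrix is $\frac12(L^2+\nu^2+4T)$. By \eqref{R},
\begin{equation}\label{nRn}
n^\top Rn=2\nu^2X(n,n)\qquad\text{whenever}\quad k\cdot n=0 .
\end{equation}

\begin{proposition}\label{p4}
Let the constants be non-critical and $\Theta\ne0$. Then $X_{12}$ is a linear combination of $1,v,y$, and the following identities hold on $\Gamma$:
\begin{gather}
X_{11}=4a^2v(s+\sigma)+\bq^2s+\zeta,\label{X11}\\
n_1^\top Rn_2=2\nu^2(X_{12}+2\delta v\nu).\label{X12}
\end{gather}
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{Ln}
\begin{aligned}
Ln_1&=\bigl(2\mu{\bf d}-\mu^{-1}\bq;\ 2\alpha_1+\omega_3q_2-4a^2v,\ 2\alpha_2-\omega_3q_1\bigr),\\
Ln_2&=\bigl(2\mu\tilde{\bf d}-\mu^{-1}\tilde\bq;\ 2\beta_1+\omega_3\tilde q_2,\ 2\beta_2-\omega_3\tilde q_1-4b^2v\bigr),
\end{aligned}
\end{equation}
where ${\bf d}=\bg\times\ba+q_1\ba+q_2\bb$ and $\tilde{\bf d}=\bg\times\bb+\tilde q_1\ba+\tilde q_2\bb$. Substitute this in \eqref{X}. The terms with $1/v$ cancel. Modulo linear combinations of $1,v,y$, there remain
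\begin{equation}\label{lead}
X_{11}\equiv4a^2v(y-r^2v),\qquad X_{12}\equiv0,\qquad X_{22}\equiv4b^2v(y+r^2v).
\end{equation}
With $y=s+r^2v$, we get $X_{11}=4a^2v(s+\sigma')+\bq^2s+\zeta'$, where $\sigma'$ does not depend on $s$ and
$$
\zeta'=H\bq^2+2a^2+2{\bf d}\cdot\bq-\tfrac12(2\alpha_1+\omega_3q_2)^2-\tfrac12(2\alpha_2-\omega_3q_1)^2 .
$$
The coefficient of $\mu^{-1}$ in $k\cdot n_1=0$ gives $\alpha_3=\omega_1q_2-\omega_2q_1$. It follows that $(\bg\times\ba)\cdot\bq=-2\alpha_3^2+\omega_3(\alpha_1q_2-\alpha_2q_1)$, and
\begin{align*}
\zeta'={}&(H-\tfrac12\omega_3^2)\bq^2-2(\omega_1q_2-\omega_2q_1)^2\\
&+2\alpha_1q_1^2+2(\alpha_2+\beta_1)q_1q_2+2\beta_2q_2^2=\zeta .
\end{align*}

By \eqref{Lh}, $h_2\cdot Lh_1=0$, whence $w_1\cdot Lw_2=0$. Then \eqref{w} and \eqref{CH} imply
$$
n_1^\top(L^3+4TL)n_2=-\frac1{4v}\,w_1^\top(L^5+4TL^3)w_2=\frac{Q}{4v^3}\,w_1\cdot Lw_2=0 .
$$
From \eqref{Ln}, $n_1\cdot Ln_2=4\delta v+\delta_0$, where $\delta_0$ does not depend on $v$. So \eqref{R} shows that $n_1^\top Rn_2$ and $n_2^\top Rn_1$ are equal to
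$$
2\nu^2X_{12}+\nu^3(4\delta v+\delta_0)\qquad\text{and}\qquad 2\nu^2X_{12}-\nu^3(4\delta v+\delta_0).
$$
The rank of $R$ on $\Gamma$ is at most one. Hence $\det(n_i^\top Rn_j)=0$, that is,
\begin{equation}\label{det}
X_{12}^2-X_{11}X_{22}=\tfrac14\nu^2(4\delta v+\delta_0)^2 .
\end{equation}

As $v\to0$, the left-hand side is bounded while $\nu\to\infty$. Thus $\delta_0=0$, which proves \eqref{X12}. As $s\to-C$, we have $v\to\infty$ and, by \eqref{lead},
\begin{gather*}
X_{11}=4a^2(\sigma'-C)v+O(1),\qquad X_{22}=8b^2r^2v^2+O(v),\\
X_{12}=O(v),\qquad \nu^2=-4b^2v+O(1).
\end{gather*}
The terms of order $v^3$ in \eqref{det} give $2a^2r^2(\sigma'-C)=\delta^2$. So $\sigma'=\sigma$.
\end{proof}

It remains to see how the zeros of a linear form in the eigenvector move. The zeros and poles of $v$ on $\Gamma$ are double, so $\mu$ has a meromorphic branch near every point. The eigenvalue $\nu$ of $L$ is simple outside a finite set. Hence, near every point of $\Gamma$, there is a holomorphic nowhere vanishing vector $\psi$ with $L\psi=\nu\psi$. It is a column of $R$ divided by a power of the local parameter, and it is unique up to an invertible factor.

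The levels of $H$ are compact, so the commuting flows of $H,C,K$ define an action of ${\bf R}^3$. We parametrize an orbit by the times ${\bf t}=(t_H,t_C,t_K)$.

\begin{proposition}\label{p5}
Take an orbit with non-critical constants. Let a vector $n=(\mu{\boldsymbol\xi}({\bf t});\eta_1({\bf t}),\eta_2({\bf t}))$ be analytic on a non-empty open set $\mathcal O\subset{\bf R}^3$. Suppose that, for each ${\bf t}$, we have $k\cdot n\equiv0$ and $X(n,n)\not\equiv0$ on $\Gamma$.

Then, on a smaller non-empty open set, the distinct finite zeros $s_1,\dots,s_N$ of $X(n,n)$ other than the roots of $W$ are analytic in ${\bf t}$, and
\begin{equation}\label{res}
\sum_{i=1}^N m_i\,\theta_I\Bigl(\frac{\partial P_i}{\partial t_J}\Bigr)=
\begin{cases}1,&I=J,\\0,&I\ne J,\end{cases}
\qquad I,J\in\{H,C,K\}.
\end{equation}
Here $P_i\in\Gamma$ lies over $s_i$, and $m_i$ is the order of $n\cdot\psi$ at $P_i$ minus its order at $P_i^*$. In particular, $N\geqslant3$.
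\end{proposition}

\begin{proof}
By \eqref{par}, the product of $X(n,n)$ and a sufficiently high power of $W$ is a polynomial in $s$ divisible by $W$, with coefficients analytic in ${\bf t}$. Pass to an open set where its degree and the number of its distinct roots are maximal. There the distinct roots are analytic. The columns of $R$ are proportional to $\psi$. So, by \eqref{nRn}, $n\cdot\psi$ can vanish only at the points $P_i$, $P_i^*$ and at the eight branch points of the function $s$.

Fix ${\bf t}$. Choose $v_0>0$ different from all $v(s_i)$ and such that $D(v_0)Q(v_0)\ne0$. With $\partial$ and $M$ from Proposition~\ref{p2}, put
$$
\varphi=\frac{\partial n\cdot\psi+n\cdot M\psi}{n\cdot\psi}.
$$
This ratio does not depend on the normalization of $\psi$. Nor does it depend on the branch of $\mu$: the change $\mu\mapsto-\mu$ conjugates $L$ and $M$ by $\Xi=\operatorname{diag}(1,1,1,-1,-1)$ and takes $n$ to $-\Xi n$. Thus $\varphi$ is a meromorphic function on $\Gamma$. We find its poles.

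Consider a small disc in $\Gamma$ on which $v\ne v_0$. The matrix $M$ is holomorphic there, even if the disc contains a point with $\mu=0$ or $\mu=\infty$. In the last case, replace $n$ by $n/\mu$, which does not affect $\varphi$. Continue $\psi$ along the flow by the equation $\partial\psi=M\psi$. By \eqref{Lax}, it remains a holomorphic nowhere vanishing eigenvector, and
$$
\varphi=\partial\ln(n\cdot\psi).
$$
For small times, the number of zeros of $n\cdot\psi$ in the disc, counted with multiplicity, is constant. The disc contains at most one of the possible zeros listed above. Hence $n\cdot\psi$ is an invertible function times a fixed power of a local parameter centered at that zero. The branch points do not move, so $\varphi$ is regular at them. At $P_i$ or $P_i^*$, the principal part of $\varphi$ is $-o\,\partial s_i/(s-s_i)$, where $o$ is the order of the zero. Since $\theta_I$ is odd under the involution, these two points contribute $-m_i\theta_I(\partial P_i)$ to the sum of residues of $\varphi\theta_I$.

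There are four points with $v=v_0$. They correspond to the choices of signs of $y$ and $\nu$, and $v$ is a local parameter at each of them. By \eqref{Lax},
$$
\varphi=-\frac{v_0\varepsilon}{v-v_0}+O(1),
$$
where $\varepsilon$ is the eigenvalue of $E$ on $\psi$. It equals $\nu/2$ for the flow of $T(v_0)$ and $-y\nu$ for the flow of $D(v_0)$. The residue theorem gives
$$
\sum_i m_i\theta_I(\partial P_i)=-\frac12\sum_{v=v_0}\varepsilon\,\frac{\partial\nu}{\partial I}.
$$
By \eqref{dnu}, for $I=H,C,K$ the right-hand side equals $1,0,0$ in the first case and $0,-2r^2v_0,1$ in the second. The two flows are those of $H$ and $K-2r^2v_0C$. Using two values of $v_0$, we obtain \eqref{res}. The identity matrix of order three is then a sum of $N$ matrices of rank at most one, so $N\geqslant3$.
\end{proof}

\section{Analytic Solution}

In notation \eqref{q}, introduce the monic cubic polynomial
\begin{equation}\label{U}
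U(s)=(s^2-K)(s+\sigma)-\frac{r^2}{2a^2}(s+C)\bigl[(q_1^2+q_2^2)s+\zeta\bigr].
\end{equation}
Its coefficients are real rational functions on $P^6$. By \eqref{par} and \eqref{X11},
\begin{equation}\label{UX}
X_{11}=-\frac{2a^2\,U(s)}{r^2(s+C)},\qquad U(-C)=\frac{(C^2-K)\,\delta^2}{2a^2r^2}.
\end{equation}

Call a point of $P^6$ \emph{ordinary} if its constants are non-critical, $\Theta\ne0$, and the roots $s_1,s_2,s_3$ of $U$ differ from each other and from the roots of $W$. At such a point $\delta\ne0$, and we put
\begin{equation}\label{nu}
v_i=v(s_i),\qquad \nu_i=-\frac{X_{12}(s_i)}{2\delta v_i},\qquad Y_i=(s_i+C)(s_i^2-K)\nu_i .
\end{equation}
The function $X_{12}$ is given explicitly by \eqref{X} and \eqref{Ln}.

\begin{theorem}\label{t1}
Every non-empty level with non-critical constants is regular, and the ordinary points form an open dense subset of each of its Liouville tori. At these points $Y_i^2=W(s_i)$, and system \eqref{eq} implies the Abel--Jacobi equations
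\begin{equation}\label{AJ}
\begin{gathered}
\sum_{i=1}^3\frac{(s_i+C)\,ds_i}{Y_i}=0,\qquad
\sum_{i=1}^3\frac{(s_i^2-K)\,ds_i}{Y_i}=0,\\
\sum_{i=1}^3\frac{(s_i^2+2Cs_i+K)\,ds_i}{Y_i}=-2\,dt .
\end{gathered}
\end{equation}
More generally, along the three commuting flows the points $P_i=(s_i,Y_i)$ satisfy
\begin{equation}\label{AJ3}
\theta_I(dP_1)+\theta_I(dP_2)+\theta_I(dP_3)=dt_I,\qquad I=H,C,K .
\end{equation}
\end{theorem}

\begin{proof}
Take any orbit on the given level, and suppose that $\Theta\equiv0$ on it. Then the system
$$
\omega_2\eta_1-\omega_1\eta_2=0,\qquad g_\beta\eta_1-g_\alpha\eta_2=0
$$
has a non-zero real analytic solution on some open set of times. By \eqref{k}, the vector $n=(0;\eta_1,\eta_2)$ is orthogonal to $k$. By \eqref{X}, $X(n,n)$ is the sum of $(\eta_1^2+\eta_2^2)y$ and a linear combination of $1,v$. So $(s+C)X(n,n)$ is a non-zero polynomial of degree at most two. This contradicts the inequality $N\geqslant3$ of Proposition~\ref{p5}. Hence the analytic function $\Theta$ is non-zero on an open dense set of times.

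Apply Proposition~\ref{p5} to $n=n_1$ on an arbitrary open part of this set. By \eqref{UX}, we have $N\leqslant3$, and so $N=3$. Thus the ordinary points are dense in the orbit, and they clearly form an open set. By \eqref{res}, the matrix $(\partial s_i/\partial t_J)$ is invertible. The three flows are therefore independent at one point of the orbit, and consequently at all its points. So the level is regular, and the orbits are its Liouville tori.

The roots $s_i$ are not locally constant, so $y(s_i)\ne0$ on a dense set. There $\tr R=8\nu^2y$ does not vanish over $s_i$. Since $L$ is skew-symmetric, near these points of $\Gamma$ we have $R=\lambda\,\psi(P)\psi(P^*)^\top$ with $\lambda\ne0$. By \eqref{nRn},
$$
2\nu^2X_{11}=\lambda\,\bigl(n_1\cdot\psi(P)\bigr)\bigl(n_1\cdot\psi(P^*)\bigr).
$$
The zero $s_i$ of $X_{11}$ is simple. Hence $n_1\cdot\psi$ vanishes, to the first order, at exactly one of the two points over $s_i$. Take this point as $P_i$. Then $m_i=1$, and \eqref{res} becomes \eqref{AJ3}. At $P_i$ we have $n_1^\top R=0$, so \eqref{X12} shows that the coordinates of $P_i$ are given by \eqref{nu}.

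By continuity, these equalities hold at all ordinary points. For the flow of $H$, they take the form \eqref{AJ} because of \eqref{theta}.
\end{proof}

Solving \eqref{AJ} for the derivatives, we get
\begin{equation}\label{ds}
\dot s_1=\frac{s_2s_3+C(s_2+s_3)+K}{(C^2-K)(s_1-s_2)(s_1-s_3)}\,Y_1,\qquad Y_1^2=W(s_1),
\end{equation}
and two more equations obtained by cyclic permutation of the indices.

\begin{remark}
By \eqref{AJ3}, the Abel sums $\sum_i\int^{P_i}\theta_I$ are equal to $t_I+{\rm const}$. Finding $U$ from these sums is the Jacobi inversion problem, which is solved by theta functions of $\Gamma$ \cite{Mum}. The coefficients of $U$ are thus Abelian functions of ${\bf t}$. This holds first on an open set of times, and then on all of ${\bf R}^3$ by analytic continuation. The polynomial $U$ is real, but its roots are not required to be real.
\end{remark}

We turn to the inverse transformation. Now $U(s)=(s-s_1)(s-s_2)(s-s_3)$ is regarded as given. With the constants $u_j,z_j$ of Proposition~\ref{p3}, introduce five radicals:
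\begin{equation}\label{rad}
\delta=\sqrt{\frac{2a^2r^2\,U(-C)}{C^2-K}},\qquad
S_j=\sqrt{\frac{16a^2u_j^3\,U(z_j)}{r^2(z_j+C)}},\quad j=1,\dots,4 .
\end{equation}
Put
\begin{equation}\label{St}
\tilde S_j=-\frac{\delta S_j}{2a^2}\sum_{i=1}^3\frac{Y_i}{(s_i+C)(z_j-s_i)U'(s_i)} ,
\end{equation}
and form the interpolation polynomials
\begin{equation}\label{f}
\sum_{l=0}^3f_lv^l=\sum_{j=1}^4\frac{S_j\,Q(v)}{(v-u_j)Q'(u_j)},\qquad
\sum_{l=0}^3\tilde f_lv^l=\sum_{j=1}^4\frac{\tilde S_j\,Q(v)}{(v-u_j)Q'(u_j)} .
\end{equation}
Finally, let $\Delta=f_0\tilde f_3-\tilde f_0f_3$.

The time derivative of a rational function of $s_i,Y_i,\delta,S_j$ is again such a function. It is computed from \eqref{ds} and the rules
$$
\dot Y_i=\frac{W'(s_i)}{2Y_i}\,\dot s_i,\qquad
\dot\delta=\frac\delta2\sum_i\frac{\dot s_i}{s_i+C},\qquad
\dot S_j=\frac{S_j}2\sum_i\frac{\dot s_i}{s_i-z_j}.
$$

\begin{theorem}\label{t2}
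On every Liouville torus with non-critical constants, the ordinary points with $\gamma_1^2+\gamma_2^2\ne0$ form an open dense set. At these points, for a suitable choice of signs in \eqref{rad}, we have $\Delta\ne0$, and the phase variables are the rational functions of $s_i,Y_i,\delta,S_j$ given successively by
\begin{equation}\label{inv}
\begin{gathered}
\omega_1=-\frac{f_3}{\Delta},\qquad \omega_2=-\frac{\tilde f_3}{\Delta},\qquad
\gamma_3=4a^2b^2\,\frac{f_0\tilde f_1-\tilde f_0f_1}{\Delta},\\
\gamma_1=16a^2b^2\frac{d}{dt}\frac{\tilde f_0}{\Delta},\qquad
\gamma_2=-16a^2b^2\frac{d}{dt}\frac{f_0}{\Delta},\\
\omega_3=\frac{\gamma_2\dot\gamma_1-\gamma_1\dot\gamma_2+\gamma_3(\gamma_1\omega_1+\gamma_2\omega_2)}{\gamma_1^2+\gamma_2^2},\\
\alpha_3=-2\dot\omega_2-\omega_1\omega_3,\qquad \beta_3=2\dot\omega_1-\omega_2\omega_3,\\
\alpha_1\pm{\rm i}\alpha_2=\frac{-\gamma_3\alpha_3\pm{\rm i}a^2\beta_3}{\gamma_1\mp{\rm i}\gamma_2},\qquad
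\beta_1\pm{\rm i}\beta_2=\frac{-\gamma_3\beta_3\mp{\rm i}b^2\alpha_3}{\gamma_1\mp{\rm i}\gamma_2}.
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
If $\gamma_1=\gamma_2=0$ on a whole torus, then $\bc$ is constant there, and $\dot\bc=\bc\times\bo$ gives $\omega_1=\omega_2=0$. Then $\Theta\equiv0$, contrary to Theorem~\ref{t1}. The first statement follows by analyticity.

By \eqref{k}, the product $v\,k\cdot h_1$ is a polynomial in $v$ of degree at most two with constant term $1$, and
$$
v\,k\cdot h_2=16a^2b^2v^3+4(\bc\cdot{\bf j})v^2+4\gamma_3v .
$$
Hence $f=v\,k\cdot w_1$ and $\tilde f=v\,k\cdot w_2$ are polynomials of degree at most three, and $g_\alpha\tilde f-g_\beta f=v\,k\cdot h_2$. Their coefficients satisfy
\begin{equation}\label{coef}
\begin{gathered}
(f_0,\tilde f_0)=\frac{(g_\alpha,g_\beta)}{\Theta},\qquad
(f_3,\tilde f_3)=-\frac{16a^2b^2(\omega_1,\omega_2)}{\Theta},\\
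g_\alpha\tilde f_1-g_\beta f_1=4\gamma_3 .
\end{gathered}
\end{equation}

We show that $f$ and $\tilde f$ are the polynomials \eqref{f}. At $s=z_j$ we have $v=u_j$, $\nu=0$, and $Q=0$. By \eqref{w} and \eqref{CH}, at this point
$$
X_{il}=-\frac1{8v}\,w_i^\top(L^4+4TL^2)w_l=-\frac{(k\cdot w_i)(k\cdot w_l)}{8v}.
$$
Thus
$$
f(u_j)^2=-8u_j^3X_{11}(z_j),\qquad \tilde f(u_j)=f(u_j)\frac{X_{12}(z_j)}{X_{11}(z_j)} .
$$
In view of \eqref{UX}, the signs in \eqref{rad} can be chosen so that $S_j=f(u_j)$ and $\delta$ is the function defined in \eqref{q}. By Proposition~\ref{p4}, $(s+C)X_{12}$ is a polynomial in $s$ of degree at most two. By \eqref{nu} and \eqref{par}, its value at $s_i$ is $\delta Y_i/[r^2(s_i+C)]$. Expansion in partial fractions gives
$$
\frac{X_{12}}{X_{11}}=-\frac{\delta}{2a^2}\sum_{i=1}^3\frac{Y_i}{(s_i+C)(s-s_i)U'(s_i)} .
$$
So $\tilde f(u_j)=\tilde S_j$, as required.

Now \eqref{coef} yields $\Delta=16a^2b^2/\Theta$, the first line of \eqref{inv}, and the equality $(g_\alpha,g_\beta)=16a^2b^2(f_0,\tilde f_0)/\Delta$. System \eqref{eq} implies $\dot g_\beta=\gamma_1$ and $\dot g_\alpha=-\gamma_2$, which is the second line. The third line follows from $\dot\bc=\bc\times\bo$. The fourth consists of the first two scalar equations of \eqref{eq}. The last line combines $\ba\cdot\bc=\bb\cdot\bc=0$ with the third components of $\bc\times\ba=a^2\bb$ and $\bc\times\bb=-b^2\ba$.
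\end{proof}

The proof determines the signs in \eqref{rad} from the initial point; after that, the radicals are continued analytically. The excluded points of a torus are recovered by continuity. Thus Theorems~\ref{t1} and~\ref{t2} describe all motions with non-critical constants.

\section{Canonical Variables and Limit Cases}

The variables of Kowalevski are known to commute; see, e.g., \cite{Kuz2}. The same is true in the double field. Let $\Omega$ be the symplectic form on $P^6$, so that $\Omega(\partial,\cdot)=-dI$ for the field \eqref{ham}.

\begin{theorem}\label{t3}
The ordinary points form an open dense subset of $P^6$, on which
\begin{equation}\label{Om}
\Omega=\sum_{i=1}^3d\nu_i\wedge\frac{dv_i}{2v_i}.
\end{equation}
Each canonical pair $(\frac12\ln v_i,\nu_i)$ satisfies the separation relation
\begin{equation}\label{sep}
\Bigl(\frac{\nu_i^2}2+p^2v_i+\frac1{2v_i}+H\Bigr)^2=r^4v_i^2-2r^2Cv_i+K .
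\end{equation}
In particular, the shifted roots $s_i-H$ are in involution.
\end{theorem}

\begin{proof}
On the submanifold $\bo=0$ we have
$$
H=-\alpha_1-\beta_2,\qquad G=-b^2\alpha_1-a^2\beta_2,\qquad
K=(\alpha_1-\beta_2)^2+(\alpha_2+\beta_1)^2 .
$$
At the point $\ba=a\be_3$, $\bb=b\be_1$, the gradients of $\alpha_1$, $\beta_2$, $\alpha_2+\beta_1$ with respect to an infinitesimal rotation are $-a\be_2$, $-b\be_3$, $a\be_1$, and $\alpha_2+\beta_1\ne0$. So the restrictions of $H,G,K$ to $\bo=0$ are independent near this point. This has two consequences. First, the constants are non-critical on an open dense subset of $P^6$, and Theorem~\ref{t1} gives the first statement. Second, the Liouville tori that meet $\bo=0$ fill a set with non-empty interior.

The form $\vartheta=\sum\nu_i\,dv_i/(2v_i)$ is symmetric in the roots of $U$. By \eqref{nu}, it is therefore a rational form on $P^6$. On the dense set where all $y(s_i)\ne0$,
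$$
d\vartheta=\sum_{I}dI\wedge\sum_i\frac{\partial\nu}{\partial I}(P_i)\frac{dv_i}{2v_i}.
$$
By \eqref{AJ3}, the fields of $H,C,K$ lie in the kernel of $\Omega-d\vartheta$. Hence
$$
\Omega-d\vartheta=c_1\,dC\wedge dK+c_2\,dK\wedge dH+c_3\,dH\wedge dC
$$
with rational coefficients. This form is closed, so the three flows preserve it. Thus each $c_l$ is constant on every torus on which its denominator does not vanish identically.

The reversal $\bo\mapsto-\bo$ preserves $H,C,K$ and changes the sign of $\Omega$. By \eqref{q} and \eqref{Ln}, it changes the signs of $\bq,\tilde\bq,\delta$ and preserves $U$ and $X_{12}$. So it changes the signs of $\nu_i$, of $\vartheta$, and consequently of $c_l$. A torus that meets $\bo=0$ is mapped onto itself, and the constant $c_l$ on it must be zero. Thus the rational functions $c_l$ vanish on an open set, and hence identically. This proves \eqref{Om}.

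Relation \eqref{sep} is the equation of the curve \eqref{curve}. Finally, the quantity
$s_i-H=\frac12\nu_i^2+2b^2v_i+1/(2v_i)$ depends only on the $i$-th canonical pair.
\end{proof}

\begin{remark}
Polynomial \eqref{U} makes sense for $\bb=0$. In this case $\delta=0$, and
$$
q:=q_1+{\rm i}q_2=-\frac{(\omega_1+{\rm i}\omega_2)\omega_3+\alpha_3}{\omega_2}.
$$
One root of $U$ is the constant $-C$, and the other two are
$$
s_{1,2}=\tfrac14\bigl(|q|^2\pm|q^2+4(Z_1+{\rm i}Z_2)|\bigr).
$$
Up to a constant factor and a shift by a multiple of $H$, these are the variables of \cite{Kow}. The polynomial $W$ becomes
$$
2(s+C)^2(s^2-K)\bigl[(s-H)(s^2+a^2-K)+2G\bigr],
$$
and removal of the square factor leaves the quintic of Kowalevski.
\end{remark}

\begin{remark}
The subsystem of \cite{KS} lies on the level $C^2=K$. There the conic splits into the lines $y=\pm(r^2v-C)$, and $\Gamma$ splits into two curves, in general elliptic:
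$$
-\nu^2=4b^2v+2(H+C)+\frac1v,\qquad -\nu^2=4a^2v+2(H-C)+\frac1v .
$$
The quotient of the first one by $(v,\nu)\mapsto(1/(4b^2v),-\nu)$ is a double cover of the $\nu^2$-line branched at $0$, $\infty$, and $-2(H+C)\pm4b$. The constants $m,\ell$ of \cite{KS} satisfy $C=r^2m$ and $\ell^2=2p^2m^2+2Hm+1$. So the cross-ratio of the branch points is
$$
\frac{H+C+2b}{H+C-2b}=\frac{\ell^2-(1-2bm)^2}{\ell^2-(1+2bm)^2}.
$$
This is also the cross-ratio of the branch points $\pm b$, $(\ell\pm1)/(2m)$ of the second separated equation of \cite{KS}. The same calculation with $a$ and $-C$ applies to the first equation. Thus the two elliptic curves of \cite{KS} are isogenous to the two components of the degenerate curve $\Gamma$.
\end{remark}

On the manifold $K=0$ of Bogoyavlensky, our formulas give a separation that is not among those listed in \cite{KS12}. Here $\zeta=0$, so $U=sU_0$ and $W=s^2W_0$, where
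$$
U_0(s)=s(s+\sigma)-\frac{r^2\bq^2}{2a^2}(s+C),\qquad W_0(s)=(s+C)\Phi(s).
$$
The polynomial $W_0$ has degree five.

\begin{proposition}
On an open dense subset of the manifold $K=0$, the roots $s_1,s_2$ of $U_0$ satisfy, for suitable signs of the radicals,
\begin{equation}\label{bog}
C(s_1-s_2)\dot s_1=s_2\sqrt{W_0(s_1)},\qquad
C(s_2-s_1)\dot s_2=s_1\sqrt{W_0(s_2)} .
\end{equation}
Formulas \eqref{inv} hold there with $s_3=Y_3=0$, provided that $Q$ has simple roots, all $U(z_j)\ne0$, and $\gamma_1^2+\gamma_2^2\ne0$.
\end{proposition}

\begin{proof}
Consider the points at which $\Theta,C,\delta,\bq$ and the discriminant of $U_0$ are non-zero. There the roots $s_1$, $s_2$, $s_3=0$ of $U$ are distinct and differ from $-C$. These roots and the functions $Y_1,Y_2$ of \eqref{nu} are analytic on a neighborhood in $P^6$, and $Y_3\to0$ as $K\to0$. Since the ordinary points are dense, we may pass to the limit in \eqref{ds}. This gives \eqref{bog} with $\sqrt{W_0(s_i)}=Y_i/s_i$. Under the additional conditions, the equalities $S_j=f(u_j)$ and $\tilde S_j=\tilde f(u_j)$ also pass to the limit, and \eqref{inv} follows from them as before.

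The set in question is not empty. Take $\ba=a\be_3$, $\bb=-b\be_2$, and $\bo=(0,\sqrt b,\epsilon)$. Then $K=0$ and
$$
\Theta=-a\sqrt b\,\epsilon,\qquad C=-\frac{b^2\epsilon^2}{2r^2},\qquad
\delta=b^2\epsilon,\qquad \bq=\Bigl(-\frac a{\sqrt b},-\epsilon,0\Bigr).
$$
The discriminant of $U_0$ tends to $r^4/(4b^2)$ as $\epsilon\to0$, so any small $\epsilon\ne0$ will do.

The analytic set $K=0$ is a smooth manifold \cite{Zot}. It is a branched double cover of the connected space of $(\ba,\bb,\omega_3)$, and its sheets meet over $\ba=(b,0,r)$, $\bb=b\be_2$. Hence it is connected, and density follows by analyticity.
\end{proof}

\section*{Conclusions}

For all $a>b>0$ and all constants off the three surfaces that carry the bifurcation diagram, the Kowalevski top in a double field is reduced to the Jacobi inversion problem on the curve \eqref{W} of genus three. The separated variables are the roots of the cubic \eqref{U}; after the shift by $H$, they commute. The phase variables are restored by \eqref{inv}. The variables of Kowalevski, the elliptic curves of \cite{KS} up to isogeny, and the quadratures \eqref{bog} arise as degenerations of this one construction.

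We have not classified the real ranges of the roots on the families of tori described in \cite{KR}. The gyrostat in a double field is not covered either. For it, the first equation in \eqref{curve} is in general replaced by that of an elliptic curve, and the parametrization \eqref{par} is no longer available.

\end{document}
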